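\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{center}
{\LARGE Cliques in Uniform Hypergraphs under a Maximum Degree Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{center}
\begin{minipage}{0.92\textwidth}
\small
\noindent\textbf{Abstract.}
Let $H$ be an $s$-uniform hypergraph on $n=ar+b$ vertices, $0\le b<r$, with maximum degree at most $\binom{r-1}{s-1}$. For $s=2$, the Gan--Loh--Sudakov conjecture, proved by Chase, states that $H$ has at most $a\binom rt+\binom bt$ cliques of size $t\ge3$. For $s\ge3$, Kirsch and Radcliffe [SIAM J.\ Discrete Math.\ 37, 2023] found the maximum number of $t$-cliques when $r\mid n$ and asked for it in the remaining cases. We show that the answer depends on the ratio $t/s$. By compressing links and cutting off an almost complete block, we prove that the maximum is exactly $a\binom rt+\binom bt$ for all $n$ and all $r\ge t\ge100s$, and we determine the extremal hypergraphs. A linear lower bound on $t$ is necessary: for every $s\ge3$ the formula is false when $s<t\le2s-2$, and for large $s$ it is false when $s<t\le2.1s$. We also determine the maximum total number of cliques for all $n$ and all $r\ge400s$, which extends a theorem of Cutler and Radcliffe to hypergraphs.
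\end{minipage}
\end{center}

\medskip

\section{Introduction}

For a finite set $X$, we write $\binom Xq$ for the family of its $q$-element subsets. The \emph{$h$-shadow} $\partial_h\mathcal A$ of a family $\mathcal A$ of $q$-sets consists of the $h$-sets that lie in some member of $\mathcal A$.

\begin{definition}
A set $A$ of positive integers precedes a set $B$ in the \emph{antilexicographic order} if the largest element of their symmetric difference belongs to $B$. The \emph{compression} $\mathcal A_0$ of a finite family $\mathcal A$ of $q$-sets consists of the first $|\mathcal A|$ sets of size $q$ in this order. For real $y$ we put $\binom yq=y(y-1)\cdots(y-q+1)/q!$.
\end{definition}

\begin{theorem}[Kruskal--Katona]\label{KK}
Let $\mathcal A$ be a nonempty finite family of $q$-sets and let $1\le h<q$.
\begin{enumerate}
\item[(i)] \textup{(\cite{Kr,Ka})} We have $|\partial_h\mathcal A|\ge|\partial_h\mathcal A_0|$.
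\item[(ii)] \textup{(\cite{Lo}, see also \cite{Ke})} If $|\mathcal A|=\binom yq$ with real $y\ge q$, then $|\partial_h\mathcal A|\ge\binom yh$. If $y$ is an integer and equality holds, then $\mathcal A=\binom Yq$ for some $y$-set $Y$.
\end{enumerate}
\end{theorem}

We mostly use (ii) in the following form. If $x\ge q$ is an integer and $|\mathcal A|=\lambda\binom xq$ with $0<\lambda\le1$, then
\begin{equation}\label{norm}
|\partial_h\mathcal A|\ge\lambda^{h/q}\binom xh\qquad(0\le h\le q).
\end{equation}
Indeed, write $|\mathcal A|=\binom yq$ with $q\le y\le x$. The ratios $(y-i)/(x-i)$, $0\le i<q$, are nonincreasing and have product $\lambda$, so the first $h$ of them have product at least $\lambda^{h/q}$.

An \emph{$s$-graph} $H$ consists of a finite vertex set $V(H)$ and a family of $s$-subsets of $V(H)$, called edges. The number of edges containing a set $X$ is $\deg(X)$, and $\Delta(H)$ is the largest degree of a single vertex. The \emph{link} of $X$ is the family of sets $e\setminus X$, where $e$ is an edge containing $X$. We write $H[U]$ for the subhypergraph induced by $U$. For $t\ge s$, a \emph{$t$-clique} is a $t$-set all of whose $s$-subsets are edges. We denote by $k_t(H)$ the number of $t$-cliques, and by $k_t(X)$ the number of those containing $X$. The complete $s$-graph on $r$ vertices is $K_r^s$. A copy of it in $H$ is \emph{isolated} if no other edge of $H$ meets it.

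Counting cliques under a degree condition has been studied extensively. Cutler and Radcliffe \cite{CR}, answering a question of Galvin \cite{Ga}, proved that a disjoint union of complete graphs has the largest total number of cliques among graphs of given order and maximum degree. Gan, Loh and Sudakov \cite{GLS} conjectured the same for cliques of each fixed size $t\ge3$, and reduced their conjecture to $t=3$. Chase \cite{Ch} proved it, and Chao and Dong \cite{CD} gave a second proof. Chakraborti and Chen \cite{CC} treated graphs with a given number of edges. For hypergraphs, Jung \cite{Ju} studied the ratio between the sizes of a family of bounded degree and of its shadow. The Kruskal--Katona problem under a minimum degree condition was introduced by F\"uredi and Zhao \cite{FZ} and developed by Liu, Lu and Zhang \cite{LLZ,LLZ2}.

The hypergraph version of the Gan--Loh--Sudakov problem was posed by Kirsch and Radcliffe. We state it for vertex degrees.

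\begin{problem}[{\cite[Question 1 and Problem 1]{KR}}]\label{P1}
Given integers $r\ge t>s\ge2$ and $n$, determine the maximum of $k_t(H)$ over all $n$-vertex $s$-graphs $H$ with $\Delta(H)\le\binom{r-1}{s-1}$, and the $s$-graphs attaining it.
\end{problem}

Passing from $H$ to its family of $t$-cliques gives an equivalent question about shadows.

\begin{problem}\label{P2}
Given integers $r\ge t>s\ge2$ and $n$, determine the maximum size of a family $\mathcal F$ of $t$-subsets of an $n$-set with $\Delta(\partial_s\mathcal F)\le\binom{r-1}{s-1}$.
\end{problem}

We use the first formulation, and call an $s$-graph \emph{admissible} if its maximum degree is at most $\binom{r-1}{s-1}$. Every copy of $K_r^s$ in an admissible $s$-graph is isolated. Throughout, we write $n=ar+b$ with $0\le b<r$, and put
\[
f_t(n)=a\binom rt+\binom bt .
\]
This is the number of $t$-cliques in the disjoint union $aK_r^s\cup K_b^s$, which is admissible.

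\begin{theorem}[Chase \cite{Ch}]\label{chase}
If $s=2$ and $t\ge3$, then every admissible graph $H$ on $n$ vertices satisfies $k_t(H)\le f_t(n)$.
\end{theorem}

For general $s$, Theorem \ref{KK}(ii) applied to the link of a vertex $x$ gives $k_t(x)\le\binom{r-1}{t-1}$. This yields the bound of Kirsch and Radcliffe \cite{KR}:
\begin{equation}\label{KRbound}
k_t(H)\le\frac nr\binom rt\qquad(s\le t\le r).
\end{equation}
It solves Problem \ref{P1} when $r\mid n$. For other $n$ it can exceed $f_t(n)$ by almost $\binom rt$, which is almost a factor of two when $n<2r$. Chao, Dong, Shen and Yang \cite{CDSY} and Hou and Zhao \cite{HZ} proved related bounds in terms of norms of the degree sequence. The bound in \cite{HZ} is again sharp under divisibility conditions, and the non-divisible cases are left open there.

Define the \emph{weight} of a vertex $x$ by $w(x)=k_t(x)/\binom{r-1}{t-1}$, so that $0\le w(x)\le1$. Put
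\[
\eta(b)=1-\binom{b-1}{t-1}\Big/\binom{r-1}{t-1}\quad(1\le b<r),\qquad \eta(0)=1 .
\]
The next lemma limits the total weight that a nearly extremal $s$-graph can lose. It corresponds to the bounds on the excess degree sum in \cite{FZ,LLZ}.

\begin{lemma}\label{defect}
If $H$ is an admissible $s$-graph on $n$ vertices with $k_t(H)\ge f_t(n)-\gamma\binom rt$, then
\[
\sum_{x\in V(H)}\bigl(1-w(x)\bigr)\le b\,\eta(b)+\gamma r .
\]
\end{lemma}

\begin{proof}
Double counting gives $\sum_xw(x)=t\,k_t(H)/\binom{r-1}{t-1}\ge ar+b(1-\eta(b))-\gamma r$. Subtract this from $n=ar+b$.
\end{proof}

Our main result solves Problems \ref{P1} and \ref{P2} for all $n$ and $r$ once $t\ge100s$.

\begin{theorem}\label{main}
Let $s\ge3$ and $r\ge t\ge100s$. Every admissible $s$-graph $H$ on $n=ar+b$ vertices satisfies
\[
k_t(H)\le a\binom rt+\binom bt .
\]
Equality holds if and only if $H$ is the disjoint union of $a$ copies of $K_r^s$ and an $s$-graph on $b$ vertices, the latter being complete if $b\ge t$.
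\end{theorem}

The hypothesis on $t$ is best possible up to the constant. In particular, Theorem \ref{chase} does not extend verbatim to any $s\ge3$.

\begin{theorem}\label{false}
Suppose that
\begin{enumerate}
\item[(i)] $s\ge3$ and $s<t\le2s-2$, or
\item[(ii)] $s$ is sufficiently large and $s<t\le2.1s$.
\end{enumerate}
Then for every sufficiently large $r$ there is a $b$ with $0<b<r$ such that, for every $a\ge1$, some admissible $s$-graph on $n=ar+b$ vertices has more than $f_t(n)$ cliques of size $t$.
\end{theorem}

We derive Theorem \ref{main} from the following statement about isolated cliques.

\begin{theorem}\label{iso}
Let $s\ge3$, $r\ge t\ge100s$, $n\ge r$ and $\gamma=r^{-2}\binom r{2s}^{-1}$. Every admissible $s$-graph $H$ on $n$ vertices with $k_t(H)>f_t(n)-\gamma\binom rt$ contains an isolated copy of $K_r^s$.
\end{theorem}

The margin $\gamma\binom rt$ is large enough to give the hypergraph version of the theorem of Cutler and Radcliffe.

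\begin{theorem}\label{total}
Let $s\ge3$ and $r\ge400s$. Among admissible $s$-graphs $H$ on $n=ar+b$ vertices, $aK_r^s\cup K_b^s$ is the unique one maximizing $\sum_{t\ge s}k_t(H)$.
\end{theorem}

The proof has parallels with the method used by Liu, Lu and Zhang \cite{LLZ} for the minimum degree problem. They bound a total excess by comparison with an explicit construction, and they control clique counts by antilexicographic compression of links. They then detach one clique, and compare the remainders by a second difference of binomial coefficients. Lemma \ref{defect}, Claim \ref{star} and Lemma \ref{exchange} resemble these steps. Their transformation itself is not available here, because it moves the links of two cliques onto one and so raises degrees. We also have no copy of $K_r^s$ to start from. We therefore compress the links at a single edge, and use the resulting estimates to locate an almost complete block. The deletion of a vertex lying in few cliques comes from \cite{GLS}. Induction by deleting a whole block is the scheme of \cite{Ch,CD}, where the block is a closed neighborhood.

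\section{An auxiliary construction}

In this section $s\ge3$, $r\ge t\ge100s$, and $H$ is an admissible $s$-graph on a vertex set $V$. Put
\[
p=s-1,\qquad m=\frac{t-1}{s-1},\qquad D=\binom{r-1}{p},\qquad M=\binom{r-1}{t-1},\qquad N=\binom rt .
\]
Then $p\ge2$, $m\ge100$, $t\ge300$ and $M=Nt/r$. Let $v$ be a vertex of largest weight, and write $w(v)=1-z$. We assume that there is a number $\eta$ with $\frac{t-1}{r-1}\le\eta\le1$ such that
\begin{equation}\label{assume}
0<z\le\frac\eta2,\qquad w(x)>1-\eta\ \text{ for all }x\in V,\qquad\sum_{x\in V}\bigl(1-w(x)\bigr)\le r .
\end{equation}
We shall construct a set $U\subseteq V$ containing $v$ with the following properties.
\begin{enumerate}
\item[(1)] \textbf{Bounded surplus:} $|U|\le(1+z/4)\,r$.
\item[(2)] \textbf{Bounded deficit:} $(r-|U|)\,t/r\le3z/2$.
\item[(3)] \textbf{Loss inside:} $k_t(H[U])\le(1-z)N|U|/r$.
\item[(4)] \textbf{Cheap separation:} at most $z\eta N/20$ cliques of size $t$ meet both $U$ and $V\setminus U$.
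\end{enumerate}

We need weights on edges as well, and for two clique sizes. For a set $X$ that is a single vertex or an edge, let
\[
w(X)=\frac{k_t(X)}{\binom{r-|X|}{t-|X|}},\qquad\omega(X)=\frac{k_{2s-1}(X)}{\binom{r-|X|}{2s-1-|X|}} .
\]
Double counting shows that every vertex $x$ satisfies
\begin{equation}\label{avg}
\sum_{e\ni x}w(e)=D\,w(x),\qquad\sum_{e\ni x}\omega(e)=D\,\omega(x),
\end{equation}
where the sums run over edges. The first three claims do not use \eqref{assume}. For an edge $e$, let $\mathcal S_e$ be the family of all subsets of the $(2s-1)$-cliques containing $e$.

\begin{claim}\label{star}
Let $e$ be an edge.
\begin{enumerate}
\item[(i)] We have $\omega(e)\le1$ and $w(e)\le\omega(e)^{m-1}$.
\item[(ii)] For $X\subseteq e$ and $0\le h\le p$, at least $\omega(e)\binom{r-|X|}{h}$ members of $\mathcal S_e$ have size $h$ and avoid $X$.
\end{enumerate}
Moreover, every vertex $x$ satisfies $w(x)^{2/m}\le\omega(x)\le1$.
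\end{claim}

\begin{proof}
If $\omega(e)=0$, then $w(e)=0$ and (i) and (ii) are trivial. Otherwise, let $\mathcal A$ be the family of $p$-sets $Q\setminus e$, where $Q$ is a $(2s-1)$-clique containing $e$. Thus $|\mathcal A|=\omega(e)\binom{r-s}{p}$. The members of $\mathcal S_e$ are the sets $I\cup Y$ with $I\subseteq e$ and $Y$ contained in a member of $\mathcal A$. Hence the number of sets in (ii) is
\begin{equation}\label{links}
\sum_{i=0}^h\binom{s-|X|}{i}\,|\partial_{h-i}\mathcal A| .
\end{equation}
Compressing $\mathcal A$ acts on the links of all subsets $I$ of $e$ at once, and by Theorem \ref{KK}(i) it increases no term of this sum.

Suppose that $\omega(e)>1$. Then $\mathcal A_0$ properly contains the family of all $p$-subsets of $\{1,\dots,r-s\}$. Take $h=p$ and $X=\{x\}$ with $x\in e$. By Vandermonde's identity, the sum \eqref{links} exceeds $\binom{r-1}{p}$. Each set that it counts forms an edge with $x$, a contradiction. So $\omega(e)\le1$. Now \eqref{norm} gives $|\partial_{h-i}\mathcal A|\ge\omega(e)\binom{r-s}{h-i}$, and Vandermonde's identity proves (ii).

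The sets $Q\setminus e$, where $Q$ is a $t$-clique containing $e$, have size $t-s=(m-1)p$, and their $p$-shadow lies in $\mathcal A$. Hence $w(e)\le1$ by Theorem \ref{KK}(ii), and then $\omega(e)\ge w(e)^{1/(m-1)}$ by \eqref{norm}. Finally, $\omega(x)\le1$ follows from \eqref{avg}. The inequality $\omega(x)\ge w(x)^{2/m}$ is \eqref{norm} with $q=t-1$ and $h=2p$.
\end{proof}

For a set $W\subseteq V$ and a vertex $x$, inside or outside $W$, define
\[
\ell_W(x)=\frac1D\,\bigl|\{e: x\in e,\ e\setminus\{x\}\subseteq W\}\bigr|\in[0,1].
\]
At most $(1-\ell_W(x))D$ edges through $x$ are not counted by $\ell_W(x)$. The next claim says that $\ell_W$ is nearly constant on an edge of large weight. Put $\varepsilon=p/(r-1)$.

\begin{claim}\label{transfer}
Let $x$ and $y$ be distinct vertices of an edge $e$, and let $W\subseteq V$. Then
\[
(1-\varepsilon)\,\omega(e)\le1-\ell_W(x)+\ell_W(y).
\]
If $x\in W$, the factor $1-\varepsilon$ may be omitted.
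\end{claim}

\begin{proof}
By Claim \ref{star}(ii), at least $\omega(e)\binom{r-2}{p}=(1-\varepsilon)\omega(e)D$ sets $Y\in\mathcal S_e$ of size $p$ avoid $x$ and $y$. If $Y\subseteq W$, then $Y\cup\{y\}$ is an edge counted by $\ell_W(y)$. Otherwise $Y\cup\{x\}$ is an edge not counted by $\ell_W(x)$. This proves the inequality.

Now let $x\in W$. At least $\omega(e)\binom{r-2}{p-1}=\varepsilon\omega(e)D$ sets $Y\in\mathcal S_e$ of size $p-1$ avoid $x$ and $y$. The edge $Y\cup\{x,y\}$ is counted by $\ell_W(y)$ if $Y\subseteq W$, and is not counted by $\ell_W(x)$ otherwise. These edges contain both $x$ and $y$, so they differ from the earlier ones. Adding the two counts completes the proof.
\end{proof}

\begin{claim}\label{count}
Let $u$ be a vertex and let $Y\subseteq V\setminus\{u\}$. Suppose that at most $\delta D$ edges contain $u$ and meet $Y$, and that each of them has $\omega(e)\le\lambda$. Then at most $m\delta\lambda^{m-1}M$ cliques of size $t$ contain $u$ and meet $Y$.
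\end{claim}

\begin{proof}
Each such clique contains at least $\binom{t-2}{s-2}=\frac1m\binom{t-1}{s-1}$ of these edges. By Claim \ref{star}(i), each of the edges lies in at most $\lambda^{m-1}\binom{r-s}{t-s}$ cliques of size $t$. The claim follows from the identity $D\binom{r-s}{t-s}=M\binom{t-1}{s-1}$.
\end{proof}

We now carry out the construction. Put $\mu=3z/m$. By \eqref{assume} and the lower bound on $\eta$,
\begin{equation}\label{small}
\mu\le0.015\,\eta,\qquad\varepsilon\le\eta/m\le0.01\,\eta .
\end{equation}
We shall twice use the inequality $-\ln(1-u)\le1.4u$, valid for $0\le u\le0.505$. With Claim \ref{star} it gives $\omega(v)\ge(1-z)^{2/m}\ge1+\frac2m\ln(1-z)\ge1-\mu$. By \eqref{avg}, this means that
\begin{equation}\label{atv}
\bigl(D-\deg(v)\bigr)+\sum_{e\ni v}\bigl(1-\omega(e)\bigr)\le\mu D .
\end{equation}
The set $U$ is defined in three steps.
\begin{enumerate}
\item[(i)] Let $d(v)=0$. For $x\ne v$, let $d(x)$ be the minimum of $1-\omega(e)$ over the edges $e$ containing $v$ and $x$, with $d(x)=1$ if there is no such edge.
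\item[(ii)] For $0<\alpha\le1/4$, let $W_\alpha=\{x:d(x)\le\alpha\}$ and $\ell_\alpha=\ell_{W_\alpha}$. Write $W=W_{1/4}$ and $\ell=\ell_{1/4}$.
\item[(iii)] Let $U=\{x\in V:\ell(x)\ge1/2\}$.
\end{enumerate}

\begin{claim}\label{core}
We have $|W|\le(1+\frac43\mu)r$. For $0<\alpha\le1/4$ we have
\begin{align}
1-\ell_\alpha(x)&\le d(x)+\frac\mu\alpha\qquad\text{for every }x\in V,\label{in}\\
\sum_{u\notin W_\alpha}\ell_\alpha(u)&\le\frac{1.4\,\mu r}{p\alpha}.\label{out}
\end{align}
\end{claim}

\begin{proof}
Let $x\ne v$. Claim \ref{star}(ii), applied with $X=\{v,x\}$ and $h=s-2$ to an edge attaining $d(x)$, shows that $\deg(\{v,x\})\ge(1-d(x))\binom{r-2}{s-2}$. This is trivial if there is no such edge. On the other hand, $d(x)\le1-\omega(e)$ for every edge $e$ containing $v$ and $x$, so \eqref{atv} gives
\[
\sum_{x\ne v}\deg(\{v,x\})\le pD,\qquad\sum_{x\ne v}d(x)\deg(\{v,x\})\le p\sum_{e\ni v}\bigl(1-\omega(e)\bigr)\le p\mu D .
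\]
Since $pD=(r-1)\binom{r-2}{s-2}$, we obtain
\[
\sum_{x\ne v}\bigl(1-d(x)\bigr)\le r-1,\qquad\sum_{x\ne v}d(x)\bigl(1-d(x)\bigr)\le\mu r .
\]
The second inequality gives $\sum_{x\in W}d(x)\le\frac43\mu r$. The first then gives $|W|\le r+\frac43\mu r\le1.02r$.

An edge through $v$ that is not contained in $W_\alpha$ has $1-\omega(e)>\alpha$. Hence \eqref{atv} implies $1-\ell_\alpha(v)\le\mu/\alpha$, which is \eqref{in} for $x=v$. For $x\neq v$ with $d(x)<1$, the second part of Claim \ref{transfer} gives $1-d(x)\le1-\ell_\alpha(v)+\ell_\alpha(x)$, and \eqref{in} follows. For $d(x)=1$ it is trivial.

Exactly $D\sum_{u\notin W_\alpha}\ell_\alpha(u)$ edges have one vertex outside $W_\alpha$ and $p$ vertices inside. For each of its $p$ vertices $x\in W_\alpha$, such an edge is not counted by $\ell_\alpha(x)$. Therefore
\[
p\sum_{u\notin W_\alpha}\ell_\alpha(u)\le\sum_{x\in W_\alpha}\bigl(1-\ell_\alpha(x)\bigr)\le\frac43\mu r+\frac{1.02\,\mu r}{\alpha}\le\frac{1.4\,\mu r}{\alpha}.\qedhere
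\]
\end{proof}

\begin{claim}\label{size}
The set $U$ contains $W$ and has properties \textup{(1)--(3)}.
\end{claim}

\begin{proof}
By \eqref{in}, every $x\in W$ has $1-\ell(x)\le\frac14+4\mu<\frac12$. So $v\in W\subseteq U$. By \eqref{out} and $p\ge2$,
\[
|U|\le|W|+2\sum_{u\notin W}\ell(u)\le\Bigl(1+\frac43\mu+5.6\mu\Bigr)r\le\Bigl(1+\frac z4\Bigr)r .
\]
This is (1). Property (3) holds because every vertex lies in at most $(1-z)M$ cliques of size $t$, and $M/t=N/r$.

For (2), we may assume that $j=r-|U|$ is positive. At most $4\mu D$ edges through $v$ leave $W$, and each of them has $\omega(e)\le3/4$. By Claim \ref{count}, at most $12z(3/4)^{m-1}M\le0.01zM$ cliques of size $t$ contain $v$ and leave $W$. The other $t$-cliques through $v$ lie in $U$, so
\[
1-1.01z\le\frac1M\binom{r-1-j}{t-1}\le\exp\Bigl(-\frac{j(t-1)}{r}\Bigr).
\]
Thus $j(t-1)/r\le1.414z$. Since $t\ge300$, property (2) follows.
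\end{proof}

Define $\kappa(x)=\min\{\ell(x),1-\ell(x)\}$. By Claim \ref{transfer}, every edge $e$ containing a vertex $x\in U$ and a vertex $y\notin U$ satisfies
\begin{equation}\label{cross}
\omega(e)\le\frac{\kappa(x)+\kappa(y)}{1-\varepsilon}\le1.05\,\bigl(\kappa(x)+\kappa(y)\bigr).
\end{equation}
We next show that few vertices have a large value of $\kappa$. Put $B=12\mu r/p$. Since $p\ge2$ and $t/p\le1.01m$, we have
\begin{equation}\label{B}
B\le0.09\,\eta r,\qquad BM=\frac{12\mu t}{p}N\le37zN .
\end{equation}

\begin{claim}\label{few}
For every $\beta\ge10\mu$, at most $B/\beta$ vertices $x$ have $\kappa(x)\ge\beta$.
\end{claim}

\begin{proof}
We may assume that $\beta\le1/2$. Put $\alpha=\beta/2$, so that $5\mu\le\alpha\le1/4$. If $x\in W_\alpha$, then \eqref{in} gives $\kappa(x)\le1-\ell(x)\le\alpha+4\mu<\beta$.

If $x\in W\setminus W_\alpha$, then \eqref{in} gives $\ell_\alpha(x)\ge1-\frac14-\frac15>\frac12$. By \eqref{out}, there are at most $2.8\mu r/(p\alpha)=5.6\mu r/(p\beta)$ such vertices.

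Finally, \eqref{out} for $W=W_{1/4}$ shows that at most $5.6\mu r/(p\beta)$ vertices outside $W$ have $\ell(x)\ge\beta$.
\end{proof}

\begin{claim}\label{sep}
The set $U$ has property \textup{(4)}.
\end{claim}

\begin{proof}
Call a $t$-clique \emph{crossing} if it meets both $U$ and $V\setminus U$. In each crossing clique, choose a vertex $u$ with the largest value of $\kappa$ and call it the \emph{leader}. Note that $10\mu\le\eta/5$ by \eqref{small}. We count crossing cliques according to the value of $\kappa(u)$.

\medskip
\noindent\textbf{Case 1: $\kappa(u)<10\mu$.}
Let $\mathcal E$ be the set of edges with $w(e)\le z^{m-1}$. Since $z^{m-1}\le1/2$, it follows from \eqref{avg} and \eqref{assume} that
\[
\frac{|\mathcal E|}2\le\sum_e\bigl(1-w(e)\bigr)\le\frac Ds\sum_{x\in V}\bigl(1-w(x)\bigr)\le\frac{Dr}{s}=\binom rs .
\]
Let $Q$ be a crossing clique of this kind, and fix $x\in Q\cap U$ and $y\in Q\setminus U$. By \eqref{cross}, every edge containing $x$ and $y$ has $\omega(e)\le21\mu\le z$, and so belongs to $\mathcal E$ by Claim \ref{star}(i). Thus $Q$ contains at least $\binom{t-2}{s-2}\ge m^{-2}\binom ts$ members of $\mathcal E$. The number of such cliques is therefore at most
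\[
\frac{m^2}{\binom ts}\cdot2\binom rs\cdot z^{m-1}\binom{r-s}{t-s}=2m^2z^{m-1}N\le m^22^{3-m}z\eta N\le0.01\,z\eta N .
\]

\medskip
\noindent\textbf{Case 2: $10\mu\le\kappa(u)<2\eta/5$.}
Let $R$ be the set of vertices with $\kappa$ in this range, and fix $u\in R$. Let $Y$ consist of the vertices $y$ with $\kappa(y)\le\kappa(u)$ that lie on the side of the partition $(U,V\setminus U)$ opposite to $u$. Every crossing clique with leader $u$ meets $Y$. By \eqref{cross}, we may apply Claim \ref{count} with $\delta=1$ and $\lambda=2.1\kappa(u)\le0.84$. So the number of crossing cliques with leader $u$ is at most
\[
m\cdot2.1^2\cdot0.84^{m-3}\,\kappa(u)^2M\le10^{-4}\kappa(u)^2M .
\]
By Claim \ref{few}, at most $B/\beta$ vertices of $R$ have $\kappa\ge\beta$. This holds for every $\beta>0$, because $|R|\le B/(10\mu)$. Hence
\[
\sum_{u\in R}\kappa(u)^2=\int_0^{2\eta/5}2\beta\,\bigl|\{u\in R:\kappa(u)\ge\beta\}\bigr|\,d\beta\le B\eta .
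\]
By \eqref{B}, this case contributes at most $10^{-4}B\eta M\le0.01\,z\eta N$ cliques.

\medskip
\noindent\textbf{Case 3: $\kappa(u)\ge2\eta/5$.}
Fix such a vertex $u$, and let $S=\{y:\kappa(y)\ge\eta/5\}$. Then $u\in S$, and $|S|\le0.45r$ by Claim \ref{few} and \eqref{B}. Consequently $S$ contains at most $0.45^pD\le D/4$ edges through $u$, and at most $0.45^{t-1}M$ cliques of size $t$ through $u$.

If $y\notin S$, then $|\ell(u)-\ell(y)|\ge\kappa(u)-\kappa(y)\ge\eta/5$. Apply Claim \ref{transfer} to $u$ and $y$ in the appropriate order. It shows that every edge $e$ through $u$ that leaves $S$ satisfies
\[
\omega(e)\le\frac{1-\eta/5}{1-\eta/100}\le1-0.19\eta,\qquad\text{and hence}\qquad w(e)\le\exp(-18\eta).
\]
By \eqref{avg}, $w(u)\le\frac14+\frac34\exp(-18\eta)$. The right-hand side is convex in $\eta$, and is at most $1-\eta$ at both $\eta=0$ and $\eta=0.7$. Since $w(u)>1-\eta$ by \eqref{assume}, we must have $\eta>0.7$.

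Now Claim \ref{count}, with $Y=V\setminus S$, $\delta=1$ and $\lambda=0.867$, gives
\[
k_t(u)\le\bigl(0.45^{t-1}+m\cdot0.867^{m-1}\bigr)M\le10^{-4}M .
\]
By Claim \ref{few}, there are at most $5B/(2\eta)\le6B\eta$ choices for $u$. By \eqref{B}, this case contributes at most $6\cdot10^{-4}B\eta M\le0.03\,z\eta N$ cliques.

\medskip
The three bounds add up to $z\eta N/20$.
\end{proof}

Claims \ref{size} and \ref{sep} together prove the following.

\begin{lemma}\label{block}
Let $s\ge3$ and $r\ge t\ge100s$. If an admissible $s$-graph satisfies \eqref{assume} for some $\eta$ with $\frac{t-1}{r-1}\le\eta\le1$, then it has a nonempty vertex set $U$ with properties \textup{(1)--(4)}.
\end{lemma}

\section{Proof of Theorems \ref{main}, \ref{iso} and \ref{total}}

We keep the notation $M$ and $N$. The first step is to show that splitting off the block $U$ loses more than the crossing cliques can return.

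\begin{lemma}\label{exchange}
Let $H$ have $n=ar+b$ vertices, where $a\ge1$ and $1\le b<r$. Let $\eta=\eta(b)$ and $0<z\le\eta/2$. If $U\subseteq V(H)$ has properties \textup{(1)--(3)}, then
\[
k_t(H[U])+f_t(n-|U|)\le f_t(n)-\frac{z\eta}{8}N .
\]
\end{lemma}

\begin{proof}
We distinguish two cases according to the size of $U$.

\medskip
\noindent\textbf{Case 1: $|U|\ge r$.}
Properties (1) and (3) give $k_t(H[U])\le(1-z)(1+z/4)N\le(1-z/2)N$. Also $f_t(n-|U|)\le f_t(n-r)=f_t(n)-N$. Adding these proves the lemma in this case.

\medskip
\noindent\textbf{Case 2: $|U|=r-j$ with $j\ge1$.}
Put $\xi=jt/r$. By (2), $\xi\le3z/2\le3\eta/4$. Let
\[
L=N-k_t(H[U]),\qquad G=f_t(n+j)-f_t(n).
\]
Since $f_t(n-|U|)=f_t(n+j)-N$, we must show that $L-G\ge z\eta N/8$.

For $0\le i\le r-1$, let $\phi(i)=\binom i{t-1}/M$. Then $\phi(b-1)=1-\eta$ and $\phi(r-1)=1$. Consecutive values satisfy
\[
0\le\phi(i+1)-\phi(i)\le\frac1M\binom{r-2}{t-2}\le\frac tr .
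\]
In particular $\eta\le(r-b)t/r$. As $\xi<\eta$, we get $b+j<r$. By Pascal's identity,
\[
G=M\sum_{i=1}^j\phi(b-1+i),\qquad L\ge\binom rt-\binom{r-j}t=M\sum_{i=1}^j\phi(r-1-j+i).
\]
If $\xi\le z/2$, then $G\le jM=\xi N\le zN/2$, whereas $L\ge zN$ by (3). So $L-G\ge zN/2$.

If $\xi>z/2$, we compare the two sums term by term:
\[
\phi(r-1-j+i)-\phi(b-1+i)\ge\Bigl(1-\frac{(j-i)t}{r}\Bigr)-\Bigl(1-\eta+\frac{it}r\Bigr)=\eta-\xi\ge\frac\eta4 .
\]
Hence $L-G\ge jM\eta/4=\xi\eta N/4\ge z\eta N/8$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{main} and \ref{iso}.}
First we note that Theorem \ref{iso} for all orders up to $n$ implies Theorem \ref{main} for order $n$. Indeed, let $H$ be admissible with $k_t(H)\ge f_t(n)$. If $n\ge r$, then $H$ contains an isolated $K_r^s$, and deleting it lowers both sides by $N$. After $a$ such deletions we are left with an $s$-graph on $b$ vertices having at least $\binom bt$ cliques of size $t$. It has exactly that many, and it is complete if $b\ge t$. Conversely, every $s$-graph described in Theorem \ref{main} attains the bound.

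Now suppose that Theorem \ref{iso} fails, and let $H$ be a counterexample with the smallest number $n=ar+b$ of vertices. Then $a\ge1$, $H$ contains no $K_r^s$, and Theorem \ref{main} holds for all orders below $n$. Let $v$ be a vertex of largest weight, and write $w(v)=1-z$.

We begin with a lower bound on $z$. Suppose that $\omega(v)=1$. The $(2s-1)$-cliques through $v$, with $v$ removed, then form a family of $\binom{r-1}{2s-2}$ sets whose $(s-1)$-shadow has at most $\binom{r-1}{s-1}$ members. By the equality case of Theorem \ref{KK}(ii), $v$ lies in a copy of $K_r^s$, a contradiction. So $\omega(v)<1$. Claim \ref{star} gives $w(v)\le\omega(v)$, and therefore
\begin{equation}\label{zlow}
z\ge1-\omega(v)\ge\binom{r-1}{2s-2}^{-1}\ge\binom r{2s}^{-1}=r^2\gamma .
\end{equation}
If $b=0$, then Lemma \ref{defect} gives $z\le\gamma$, contrary to \eqref{zlow}. Thus $b\ge1$. Put $\eta=\eta(b)$. Since $b\le r-1$, we have
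\[
1\ge\eta\ge1-\frac1M\binom{r-2}{t-1}=\frac{t-1}{r-1}\ge\frac2r .
\]

Next we verify \eqref{assume}. Suppose that a vertex $x$ has $w(x)\le1-\eta$. Then $k_t(x)\le\binom{b-1}{t-1}=f_t(n)-f_t(n-1)$, and $n-1\ge r$. So deleting $x$ gives a smaller counterexample, which is impossible. Hence $w(x)>1-\eta$ for all $x$. Since $\gamma r\le1/r\le\eta/2$, Lemma \ref{defect} gives
\[
nz\le\sum_x\bigl(1-w(x)\bigr)\le\Bigl(b+\frac12\Bigr)\eta\le r .
\]
As $n\ge r+b\ge2b+1$, we also get $z\le\eta/2$. Thus \eqref{assume} holds.

Let $U$ be the set given by Lemma \ref{block}. Every $t$-clique lies in $U$, avoids $U$, or meets both $U$ and its complement. We bound those avoiding $U$ by Theorem \ref{main} for order $n-|U|$. Property (4) and Lemma \ref{exchange} then give
\[
k_t(H)\le k_t(H[U])+f_t(n-|U|)+\frac{z\eta}{20}N\le f_t(n)-\frac{3z\eta}{40}N .
\]
By \eqref{zlow}, $3z\eta/40\ge3r\gamma/20\ge\gamma$. This contradicts $k_t(H)>f_t(n)-\gamma N$. \qed

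\medskip
\noindent\textbf{Proof of Theorem \ref{total}.}
We use induction on $n$. The statement is clear for $n<r$. If $H$ contains a copy of $K_r^s$, we delete it and apply the induction hypothesis. So let $n\ge r$ and suppose that $H$ contains no $K_r^s$. There are no cliques with more than $r$ vertices.

For $s\le t<100s$, the bound \eqref{KRbound} gives $k_t(H)\le f_t(n)+\binom rt$. For $100s\le t\le r$ we have $k_t(H)\le f_t(n)$, and for $t=\lfloor r/2\rfloor$ Theorem \ref{iso} improves this by $\gamma\binom r{\lfloor r/2\rfloor}$. Hence
\[
\sum_{t\ge s}\bigl(k_t(H)-f_t(n)\bigr)\le\sum_{t<100s}\binom rt-\frac{2^r}{(r+1)\,r^2\binom r{2s}} .
\]
Since $r\ge400s$, the standard entropy bound for binomial coefficients gives $\sum_{t<100s}\binom rt\le2^{0.82r}$ and $\binom r{2s}\le2^{0.05r}$. Also $2^{0.13r}>(r+1)r^2$, because $r\ge1200$. So the right-hand side is negative, and $H$ has fewer cliques than $aK_r^s\cup K_b^s$. \qed

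\section{Proof of Theorem \ref{false}}

It suffices to treat $a=1$, since we may add isolated copies of $K_r^s$. In both constructions we start from two complete $s$-graphs with fewer than $r$ vertices each, and spend the unused degree on new cliques that meet both. We fix $s$ and $t$, put $p=s-1$, and let $r\to\infty$.

\medskip
\noindent\textbf{Case 1: $s\ge3$ and $s<t\le2s-2$.}
Let $A_1$ and $A_2$ be disjoint sets of size $r-1$. Let $g$ be the largest even integer with $\binom{g-1}{s-1}\le\binom{r-2}{s-2}$, so that $g=\Theta(r^{1-1/p})$. Choose $\lfloor2(r-1)/g\rfloor$ pairwise disjoint sets, each with $g/2$ vertices in $A_1$ and $g/2$ in $A_2$. The edges of $H$ are all $s$-subsets of $A_1$, of $A_2$, and of the chosen sets. Every degree is at most $\binom{r-2}{s-1}+\binom{r-2}{s-2}=\binom{r-1}{s-1}$, so $H$ is admissible.

Each chosen set contains $\binom gt-2\binom{g/2}{t}=\Theta(g^t)$ cliques of size $t$ that meet both $A_1$ and $A_2$. Therefore
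\[
k_t(H)-2\binom{r-1}{t}=\Omega(rg^{t-1})=\Omega\bigl(r^{\,t-(t-1)/p}\bigr).
\]
Here $n=2r-2$ and $b=r-2$, so
\[
f_t(n)-2\binom{r-1}{t}=\binom rt-2\binom{r-1}{t}+\binom{r-2}{t}=\binom{r-2}{t-2}=O(r^{t-2}).
\]
Since $(t-1)/p<2$, we have $k_t(H)>f_t(n)$ for large $r$.

\medskip
\noindent\textbf{Case 2: $s$ is large and $s<t\le2.1s$.}
Let $h$ be the largest integer with $\binom{sh-1}{p}+\binom{ph}{p}\le\binom{r-1}{p}$. Then
\[
sh=(\alpha+o(1))\,r,\qquad\text{where}\quad\alpha=\bigl(1+(p/s)^p\bigr)^{-1/p}\in(\tfrac12,1).
\]
Take disjoint sets $S_1,S_2,T_1,T_2$ with $|S_i|=h$ and $|T_i|=ph$. For $i=1,2$, take as edges all $s$-subsets of $S_i\cup T_i$, and all sets with one vertex in $S_i$ and $p$ vertices in $T_{3-i}$. Since $h\binom{ph-1}{p-1}=\binom{ph}{p}$, every vertex has degree $\binom{sh-1}{p}+\binom{ph}{p}$. So the resulting $s$-graph $H$ is admissible. It has $n=2sh$ vertices, and $r<n<2r$ for large $r$.

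A vertex of $S_i$ together with any $t-1$ vertices of $T_{3-i}$ is a clique. Hence $k_t(H)\ge2\binom{sh}{t}+2h\binom{ph}{t-1}$. Using $2\alpha-1\le\alpha^2$, we obtain
\[
\frac{k_t(H)}{\binom rt}\ge2\alpha^t+\frac{2t}{s}\alpha^t\Bigl(\frac ps\Bigr)^{t-1}-o(1),\qquad
\frac{f_t(n)}{\binom rt}=1+(2\alpha-1)^t+o(1)\le1+\alpha^{2t}+o(1).
\]
It is therefore enough to check that
\[
\frac{2t}{s}\alpha^t\Bigl(\frac ps\Bigr)^{t-1}>(1-\alpha^t)^2 .
\]
Put $\tau=t/s\in[1,2.1]$, and let $\mathrm e$ denote Euler's number. As $s\to\infty$, the two sides differ by $o(1)$, uniformly in $\tau$, from
\[
2\tau(\mathrm e+1)^{-\tau}\qquad\text{and}\qquad\Bigl(1-\Bigl(\frac{\mathrm e}{\mathrm e+1}\Bigr)^{\tau}\Bigr)^2
\]
respectively. On $[1,2.1]$ the first function decreases and the second increases. At $\tau=2.1$ the first exceeds $0.26$ and the second is less than $0.24$. So the inequality holds for all large $s$. \qed

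\section{Conclusion}

Let $t_0(s)$ be the least integer greater than $s$ such that $f_t(n)$ is the answer to Problem \ref{P1} for all $n$ and all $r\ge t\ge t_0(s)$. Theorem \ref{chase} says that $t_0(2)=3$. Theorems \ref{main} and \ref{false} give
\[
2s-1\le t_0(s)\le100s\qquad(s\ge3),
\]
so $t_0(s)=\Theta(s)$. We have not optimized the constant $100$. For $t<100s$ and $r\nmid n$, our results do not determine the maximum in Problem \ref{P1}. The first open case suggests the following.

\begin{conjecture}
We have $t_0(3)=5$.
\end{conjecture}

One might expect that $t_0(s)=2s-1$ for every $s$, but Theorem \ref{false}(ii) rules this out. The two constructions in Section 4 are also quite different: the first adds many small cliques, and the second adds cliques of almost full size. This leaves the following question.

\begin{problem}
Does $t_0(s)/s$ converge as $s\to\infty$, and if so, to what limit? Which $s$-graphs are extremal for Problem \ref{P1} when $t<t_0(s)$?
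\end{problem}

\end{document}
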